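\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\prim}{Prime}
\DeclareMathOperator{\eff}{eff}

\title[Hard Lefschetz classes of dimension two via potentials]
{Hard Lefschetz classes of dimension two via potentials:
\\
\footnotesize{a short proof for supercritical collections of free divisor classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Xiao proved that the $(1,1)$ classes annihilated by a supercritical product of $n-2$ free divisor classes on a smooth projective $n$-fold are spanned by the annihilated prime divisors. We give a short direct proof. An annihilated class has a potential on every smooth complete intersection surface. When the potentials are normalized at a common point, the maximum principle forces them to agree. The class therefore vanishes on an open set swept out by the surfaces, and the divisors outside this set are the required ones.
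\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Varieties are irreducible and, except in Remark \ref{fields}, defined over $\mathbb{C}$. Cohomology has real coefficients.

\subsection{Motivation}
Let $X$ be a smooth projective variety of dimension $n$, and let $\mathcal{L}=(L_1,\dots,L_{n-2})$ be a collection of nef classes with product $\mathbb{L}=L_1\cdots L_{n-2}$. Any two nef classes $\alpha,\beta$ satisfy the Hodge index inequality
\begin{equation*}
(\mathbb{L}\cdot\alpha\cdot\beta)^2\geq(\mathbb{L}\cdot\alpha^2)(\mathbb{L}\cdot\beta^2).
\end{equation*}
On toric varieties this is the Alexandrov-Fenchel inequality for rational polytopes. Shenfeld and van Handel found all its equality cases for polytopes, and asked what the answer should be in algebraic geometry \cite[Section 16]{SvH23}. Their question comes down to the following one:
\begin{center}
\emph{Which classes lie in the kernel of $\mathbb{L}:H^{1,1}(X)\rightarrow H^{n-1,n-1}(X)$?}
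\end{center}
We denote this kernel by $\ker\mathbb{L}$. If it is zero, then the map is an isomorphism and $\mathbb{L}$ is called a hard Lefschetz class.

\subsection{The conjecture}
Put $[m]=\{1,\dots,m\}$ and $L_I=\sum_{i\in I}L_i$. The numerical dimension $\nd(L)$ of a nef class $L$ is the largest $k$ with $L^k\neq0$. The collection $\mathcal{L}$ is \emph{supercritical} if
\begin{equation*}
\nd(L_I)\geq|I|+2\quad\text{for every nonempty } I\subset[n-2].
\end{equation*}
With $\prim(X)$ the set of prime divisors on $X$, the space
\begin{equation*}
V_{\mathcal{L},\eff}=\Span_{\mathbb{R}}\{[D]: D\in\prim(X),\ \mathbb{L}\cdot[D]=0\}
\end{equation*}
is contained in $\ker\mathbb{L}$. Hu and Xiao \cite{HX23,HX25} gave the proposal of Shenfeld and van Handel the following form.

\begin{conj}\label{conj}
If $\mathcal{L}$ is a supercritical collection of nef classes, then $\ker\mathbb{L}=V_{\mathcal{L},\eff}$.
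\end{conj}

We are concerned with the case where every $L_i$ is \emph{free}, that is, the class of a globally generated line bundle.

\subsection{Previous works}
The conjecture is now a theorem. The results closest to this paper are the following.
\begin{enumerate}
\item The analogue for mixed discriminants is due to Panov \cite{Pan85}, and the analogue for polytopes to Shenfeld and van Handel \cite{SvH23}. Hu and Xiao \cite{HX23} turned the local Alexandrov-Fenchel inequality of \cite{SvH23} into a local Hodge index inequality, and used it to treat nef collections with $\nd(L_i)\geq i+2$.

\item The free case is the main theorem of Hu and Xiao \cite{HX25}. They first treat threefolds, using the divisorial Zariski decomposition, movable classes and a local Hodge index inequality. One induction on the dimension, with the Lefschetz hyperplane theorem, extends this to a single free class in any dimension. A second induction gives the general case. It needs the properness of a null locus and the algebraic equivalence of the components of a general fiber.

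\item Hu \cite{Hu26} reproved the free case and extended it to higher degrees. For powers of one class he uses the decomposition theorem and the perverse filtration. He passes to mixed products either by induction on the dimension, or by a kernel decoupling theorem for Lefschetz modules, which rests on the theory of degenerations of Hodge structures. Combining the decoupling theorem with the result of Hu and Xiao in (1), he proves Conjecture \ref{conj} in full.

\item There are older results of the same shape for divisors, in the tradition of Weil's equivalence criteria \cite{Wei54}. In particular, let $n\geq3$ and let $Y$ be a general member of a big and free linear system. Ravindra and Srinivas \cite[Theorem 2]{RS06} showed, using formal completions and vanishing theorems, that the kernel of $\operatorname{Pic}(X)\rightarrow\operatorname{Pic}(Y)$ is generated by the prime divisors which the system contracts to points.
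\end{enumerate}

\subsection{Main results}
We give a new proof of the main theorem of \cite{HX25}.

\begin{thrmx}[Hu-Xiao]\label{mainthrm}
Let $X$ be a smooth projective variety of dimension $n$. Every supercritical collection $\mathcal{L}=(L_1,\dots,L_{n-2})$ of free divisor classes on $X$ satisfies
\begin{equation*}
\ker\mathbb{L}=V_{\mathcal{L},\eff}.
\end{equation*}
Consequently, $\mathbb{L}$ is a hard Lefschetz class exactly when it annihilates no prime divisor.
\end{thrmx}

The semiample case follows by passing to multiples.

The proof consists of one construction. Represent $\alpha\in\ker\mathbb{L}$ by a smooth form $\theta$. On each smooth complete intersection surface of class $\mathbb{L}$, the Hodge index theorem shows that $\theta$ has a potential. We keep only the surfaces through a fixed point $y$, and normalize the potentials to vanish at $y$. If two surfaces differ in one equation, they meet in a nef and big curve. Such a curve is connected, so the two potentials agree on it. It follows that all the potentials come from one function $u$, and that $\theta=dd^cu$ on a Zariski open set $W$. Thus $\alpha$ is a combination of the prime divisors outside $W$. These divisors miss one of the surfaces, so $\mathbb{L}$ annihilates them.

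All dimensions and all collections are treated at once, with no reduction to threefolds or to a single class. None of the tools listed in (1)--(4) is used. The inputs are textbook results: the Hodge index theorem for surfaces, the theorems of Bertini and Ehresmann, the $dd^c$-lemma with parameters, and the cohomology sequence of a pair. Freeness is essential to the method, and we do not recover the results of \cite{Hu26} on nef classes or on higher degrees.

Two features of the argument have precedents. The gluing of solutions found in lower dimension appears in \cite[Section 8]{SvH23}, for linear functions and inside an induction. Normalizing at a point common to a family of subvarieties is the device in the classical proof that a vector bundle on $\mathbb{P}^n$ is trivial if it is trivial on all lines through one point \cite[Chapter I, Theorem 3.2.1]{OSS80}.

Section \ref{sec pre} collects the standard facts that we need. Section \ref{sec main} contains the proof of Theorem \ref{mainthrm}, and Section \ref{sec appl} records two consequences.

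\section{Preliminaries}\label{sec pre}

Nothing in this section is new. Theorem \ref{mainthrm} is trivial for $n=2$, so from now on $n\geq3$ and $\mathcal{L}$ is a supercritical collection of free classes on $X$. We also write $L_i$ for a globally generated line bundle in the given class, and $\varphi_i:X\rightarrow\mathbb{P}^{N_i}$ for the morphism defined by its sections. The pullback $\omega_i$ of the Fubini-Study form is a semipositive representative of $L_i$. We use the convention $dd^c=\sqrt{-1}\partial\bar\partial$. Topological terms refer to the classical topology unless we say ``Zariski''.

\subsection{Hall-Rado for free classes}
We start with a case of Rado's theorem \cite{Rad42}. For subspaces $U_j$ of a vector space, write $U_I=\sum_{j\in I}U_j$, with $U_\emptyset=0$.

\begin{lem}\label{rado}
Let $U_1,\dots,U_r$ be subspaces of a finite-dimensional complex vector space such that $\dim U_I\geq|I|$ for all $I\subset[r]$. Then there are linearly independent vectors $\xi_j\in U_j$, $j\in[r]$.
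\end{lem}

\begin{proof}
Choose $\xi_r\in U_r$ outside every $U_I$, $I\subset[r-1]$, that does not contain $U_r$. In particular $\xi_r\neq0$. Modulo $\xi_r$ these $U_I$ keep their dimension, and the remaining ones have dimension $\dim U_{I\cup\{r\}}-1\geq|I|$. Now apply induction on $r$ in the quotient.
\end{proof}

The next lemma is a case of a known nonvanishing criterion \cite{KK16,HX22}. It is our only use of supercriticality.

\begin{lem}\label{positive}
For every $i\in[n-2]$ we have $\mathbb{L}\cdot L_i^2>0$.
\end{lem}

\begin{proof}
For nonempty $I$, the rank of $\sum_{j\in I}\omega_j$ at a point is the rank of the differential of $(\varphi_j)_{j\in I}$. Since $L_I^{|I|+2}\neq0$, this rank is at least $|I|+2$ somewhere, hence on a nonempty Zariski open set. Take a point $x$ in all these open sets, and let $U_j\subset T_x^*X$ be the image of the transpose of $d\varphi_j$. Then $\dim U_I\geq|I|+2$ for all nonempty $I$.

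Lemma \ref{rado}, applied to $U_1,\dots,U_{n-2},U_i,U_i$, gives a basis of $T_x^*X$ with one vector in each of these $n$ spaces. For $\xi\in U_j$ we have $\omega_j\geq c\sqrt{-1}\,\xi\wedge\bar\xi$ at $x$, for some $c>0$. So the form $\omega_1\wedge\dots\wedge\omega_{n-2}\wedge\omega_i^2$ is positive at $x$. It is nonnegative everywhere, and its integral is $\mathbb{L}\cdot L_i^2$.
\end{proof}

\subsection{Complete intersection surfaces}
Put $\Gamma=\bigoplus_{i=1}^{n-2}H^0(X,L_i)$. For $s=(s_1,\dots,s_{n-2})\in\Gamma$, let
\begin{equation*}
S_s=\{x\in X: s_1(x)=\dots=s_{n-2}(x)=0\}.
\end{equation*}
Let $\Gamma^\circ$ be the set of $s$ such that $ds_1,\dots,ds_{n-2}$, computed in local trivializations, are linearly independent at every point of $S_s$.

\begin{lem}\label{surfaces}
The set $\Gamma^\circ$ is nonempty and Zariski open in $\Gamma$. For every $s\in\Gamma^\circ$, the set $S_s$ is a smooth connected surface of class $\mathbb{L}$.
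\end{lem}

\begin{proof}
The complement of $\Gamma^\circ$ is the projection of a Zariski closed subset of $X\times\Gamma$, so it is Zariski closed.

Recall Bertini's theorem: if a morphism from a smooth variety to a projective space has image of dimension at least two, then a general hyperplane pulls back to a smooth irreducible divisor (see \cite[Corollary III.10.9]{Har77} and \cite[Theorem 3.3.1]{Laz04}). We apply it to $\varphi_1,\dots,\varphi_{n-2}$ in turn, each restricted to the variety cut out so far. The hypothesis holds at the $i$-th step because $L_1\cdots L_{i-1}\cdot L_i^2\neq0$ by Lemma \ref{positive}. This gives one $s\in\Gamma^\circ$ for which $S_s$ is nonempty and connected.

By the implicit function theorem, the $S_s$ are the fibers of a proper submersion over the connected manifold $\Gamma^\circ$. By Ehresmann's theorem they are all diffeomorphic. As transverse intersections, they have class $\mathbb{L}$.
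\end{proof}

\subsection{Hodge index and connectedness}

\begin{lem}\label{hodge}
Let $S$ be a smooth connected projective surface.
\begin{enumerate}
\item If $a,b\in H^{1,1}(S)$ satisfy $b^2>0$, $a\cdot b=0$ and $a^2\geq0$, then $a=0$.
\item A nef effective divisor $C$ on $S$ with $C^2>0$ has connected support.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is the Hodge index theorem. For (2), suppose that $C=C_1+C_2$, where $C_1,C_2$ are nonzero effective divisors with disjoint supports. Then $C_j^2=C\cdot C_j\geq0$, and one of these numbers, say $C_1^2$, is positive. By (1) we get $[C_2]=0$, which is impossible because $C_2$ has positive degree.
\end{proof}

\subsection{Potentials in families}

\begin{lem}\label{potentials}
Let $\mathcal{S}\rightarrow B$ be a proper holomorphic submersion of complex manifolds, with connected fibers $S_b$ and a smooth section $\sigma$. Let $\omega,\theta$ be smooth real $(1,1)$ forms on $\mathcal{S}$ such that, on each fiber, $\omega$ is K\"ahler and $\theta$ is exact. Then each $S_b$ carries a unique smooth real function $u_b$ with
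\begin{equation*}
dd^cu_b=\theta_{|S_b},\qquad u_b(\sigma(b))=0,
\end{equation*}
and together the $u_b$ form a smooth function on $\mathcal{S}$.
\end{lem}

\begin{proof}
Existence is the $dd^c$-lemma, and uniqueness is the maximum principle. Taking the trace with respect to $\omega$ gives $\Delta_bu_b=f_b$, where $\Delta_b$ is the Laplacian of $S_b$ and the $f_b$ form a smooth function on $\mathcal{S}$. Hence $u_b=G_bf_b-(G_bf_b)(\sigma(b))$, where $G_b$ is the Green operator. For a smooth family of Laplacians on compact manifolds whose kernels have constant dimension, the Green operators take smooth families of functions to smooth families \cite[Section 7.1]{Kod86}. This applies here, since each kernel consists of the constants.
\end{proof}

\subsection{Classes vanishing on an open set}

\begin{lem}\label{support}
Let $W\subset X$ be a nonempty Zariski open set. If $\alpha\in H^2(X)$ restricts to zero on $W$, then $\alpha$ is a linear combination of the classes of the prime divisors contained in $X\setminus W$.
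\end{lem}

\begin{proof}
By the exact sequence of the pair, $\alpha$ comes from $H^2(X,W)\cong H_{2n-2}(X\setminus W)$. The last group has as a basis the fundamental classes of the $(n-1)$-dimensional components of $X\setminus W$; see \cite[Section 19.1]{Ful98}.
\end{proof}

\section{Proof of the main result}\label{sec main}

\subsection{Surfaces through a point}
Fix any $s^0\in\Gamma^\circ$ and put $S=S_{s^0}$. By Lemma \ref{positive}, $\int_S\omega_i^2>0$ for all $i$. So the set $R$ of points at which some $\varphi_{i|S}$ is not an immersion is a proper Zariski closed subset of $S$. Since $\dim\varphi_i(R)<2=\dim\varphi_i(S)$, we can fix a point $y\in S$ with $\varphi_i(y)\notin\varphi_i(R)$ for all $i$. The fiber of each $\varphi_{i|S}$ through $y$ is then finite. Thus the Zariski open set
\begin{equation*}
X'=\{x\in X:\varphi_i(x)\neq\varphi_i(y)\text{ for all }i\}
\end{equation*}
contains all but finitely many points of $S$. Put
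\begin{equation*}
\Gamma_y=\{s\in\Gamma:s(y)=0\},\quad B=\Gamma^\circ\cap\Gamma_y,\quad \mathcal{S}=\{(x,s)\in X\times B:x\in S_s\}.
\end{equation*}
The set $B$ is Zariski open in $\Gamma_y$ and contains $s^0$. The projection $\mathcal{S}\rightarrow B$ is a proper holomorphic submersion, with the section $s\mapsto(y,s)$. Let $p:\mathcal{S}\rightarrow X$ be the other projection, and put
\begin{equation*}
W=X'\cap p(\mathcal{S}).
\end{equation*}
Since $S\subset p(\mathcal{S})$,
\begin{equation}\label{finite}
S\setminus W\text{ is finite.}
\end{equation}

\begin{prop}\label{sweep}
With this notation, the following statements hold.
\begin{enumerate}
\item The set $W$ is Zariski open in $X$, and $p:p^{-1}(W)\rightarrow W$ is a surjective submersion.
\item The vectors tangent to at least one of the surfaces $S_s$, $s\in B$, are dense in the holomorphic tangent bundle $TW$.
\end{enumerate}
\end{prop}

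\begin{proof}
We use twice that the projection of an algebraic vector bundle takes Zariski open sets to Zariski open sets.

(1) If $x\in X'$, then each $L_i$ has a section vanishing at $y$ but not at $x$. So evaluation $\Gamma_y\rightarrow\bigoplus_iL_{i,x}$ is surjective, and its kernels form a vector bundle over $X'$. The pairs $(x,s)$ with $s\in B$ form a Zariski open subset of this bundle. This subset is $p^{-1}(W)$, and its image is $W$.

(2) Choose $x_0\in(S\cap W)\setminus R$, and trivialize all the $L_i$ on a Zariski open neighborhood $U\subset W$ of $x_0$. For $(x,v)\in TU$ consider the linear map
\begin{equation*}
e_{x,v}:\Gamma_y\rightarrow\mathbb{C}^{2(n-2)},\qquad s\mapsto\big(s_i(x),ds_i(v)\big)_{i\in[n-2]}.
\end{equation*}
For $s\in B$, we have $e_{x,v}(s)=0$ exactly when $x\in S_s$ and $v$ is tangent to $S_s$. Over the Zariski open set where $e_{x,v}$ is surjective, the kernels form a vector bundle. Therefore
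\begin{equation*}
O=\{(x,v)\in TU: e_{x,v}\text{ is surjective and }B\cap\ker e_{x,v}\neq\emptyset\}
\end{equation*}
is Zariski open in the variety $TW$. It suffices to show that $O$ is nonempty.

Let $\ell_i$ be the line joining $\varphi_i(y)$ to $\varphi_i(x_0)$. Each $d\varphi_i$ is injective on the plane $T_{x_0}S$, so a general $v_0\in T_{x_0}S$ satisfies $d\varphi_i(v_0)\notin T_{\varphi_i(x_0)}\ell_i$ for all $i$. A general hyperplane containing $\ell_i$ then gives a section $s_i$ with $s_i(y)=s_i(x_0)=0$ and $ds_i(v_0)\neq0$. Together with the sections used in (1), these show that $e_{x_0,v_0}$ is surjective. Its kernel contains $s^0$, so $(x_0,v_0)\in O$.
\end{proof}

\subsection{Gluing the potentials}
Let $\alpha\in\ker\mathbb{L}$, and represent it by a smooth closed real $(1,1)$ form $\theta$. For $s\in B$ the surface $S_s$ has class $\mathbb{L}$, so
\begin{equation*}
(\alpha_{|S_s})^2=0,\qquad\alpha_{|S_s}\cdot L_{1|S_s}=0,\qquad(L_{1|S_s})^2>0.
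\end{equation*}
Lemma \ref{hodge}(1) gives $\alpha_{|S_s}=0$. We apply Lemma \ref{potentials} to the pullbacks under $p$ of $\theta$ and of a K\"ahler form on $X$. It yields unique functions $u_s$ on $S_s$ with
\begin{equation*}
dd^cu_s=\theta_{|S_s},\qquad u_s(y)=0,
\end{equation*}
and $(x,s)\mapsto u_s(x)$ is smooth on $\mathcal{S}$.

\begin{prop}\label{glue}
If $s,t\in B$, then $u_s=u_t$ on $S_s\cap S_t$.
\end{prop}

\begin{proof}
Suppose first that $s$ and $t$ differ only in the $i$-th component. If $t_i$ vanishes identically on $S_s$, then $S_s=S_t$, and $u_s=u_t$ by uniqueness. Otherwise $S_s\cap S_t$ is the support of the divisor of $t_i$ on $S_s$. This divisor is nef and has self-intersection $\mathbb{L}\cdot L_i^2>0$, so $S_s\cap S_t$ is connected by Lemma \ref{hodge}(2). If $\nu$ is the normalization map of one of its irreducible components, then
\begin{equation*}
dd^c(u_s\circ\nu-u_t\circ\nu)=\nu^*\theta-\nu^*\theta=0.
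\end{equation*}
By the maximum principle, $u_s-u_t$ is constant on each component, hence on $S_s\cap S_t$. The constant is zero, as we see by evaluating at $y$.

For the general case, fix $x\in p(\mathcal{S})$. The set $B_x=\{s\in B:x\in S_s\}$ is Zariski open in the vector space
\begin{equation*}
\prod_{i=1}^{n-2}\{s_i\in H^0(X,L_i):s_i(x)=s_i(y)=0\},
\end{equation*}
so it is connected. Every point of $B_x$ has a neighborhood in $B_x$ which is a product of balls, one in each factor. Inside this neighborhood we can go from any point to any other by changing one component at a time. By the first case, $s\mapsto u_s(x)$ is locally constant on $B_x$, and hence constant.
\end{proof}

\subsection{The kernel}
We can now prove Theorem \ref{mainthrm}, in a slightly more precise form.

\begin{thrm}\label{precise}
Let $S=S_{s^0}$ with $s^0\in\Gamma^\circ$. Every $\alpha\in\ker\mathbb{L}$ is a linear combination of classes of prime divisors disjoint from $S$. In particular, $\ker\mathbb{L}=V_{\mathcal{L},\eff}$.
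\end{thrm}

\begin{proof}
By Proposition \ref{glue}, there is a function $u:W\rightarrow\mathbb{R}$ which equals $u_s$ on $S_s\cap W$ for every $s\in B$. The function $u\circ p$ is smooth, so $u$ is smooth by Proposition \ref{sweep}(1).

The real $(1,1)$ form $\theta-dd^cu$ on $W$ restricts to zero on every $S_s\cap W$. Its Hermitian form $h$ therefore satisfies $h(v,v)=0$ for all $v$ tangent to these surfaces. By Proposition \ref{sweep}(2) and continuity, $h(v,v)=0$ for all $v\in TW$, so $h=0$. Thus
\begin{equation*}
\theta=dd^cu\quad\text{on }W.
\end{equation*}
By Lemma \ref{support}, $\alpha$ is a linear combination of classes of prime divisors $D\subset X\setminus W$.

For such a divisor, $D\cap S$ is finite by \eqref{finite}. But $D\cap S$ is locally defined by one equation on the surface $S$, so it has no isolated points. Hence $D\cap S=\emptyset$, and $\mathbb{L}\cdot[D]=[S]\cdot[D]=0$. This proves $\ker\mathbb{L}\subset V_{\mathcal{L},\eff}$, and the opposite inclusion holds by definition.
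\end{proof}

The last assertion of Theorem \ref{mainthrm} follows because the class of a prime divisor is nonzero.

\begin{rmk}
The connectedness used in Proposition \ref{glue} can fail without supercriticality. Take $X=(\mathbb{P}^1)^3$, let $h_1,h_2,h_3$ be the classes of the fibers of the three projections, and put $L_1=h_1+h_2$, so that $\nd(L_1)=2$. Two general members of $|L_1|$ meet in two disjoint curves. Here $L_1$ annihilates $h_1-h_2$ but no prime divisor.
\end{rmk}

\begin{rmk}\label{fields}
The version of Theorem \ref{mainthrm} for numerical classes, also stated in \cite{HX25}, follows as well. Over $\mathbb{C}$, the real N\'eron-Severi space $N^1(X)$ is a subspace of $H^{1,1}(X)$, and the proof used only that $\mathbb{L}\cdot\alpha^2=\mathbb{L}\cdot L_1\cdot\alpha=0$. So the kernel of $\mathbb{L}:N^1(X)\rightarrow N_1(X)$ is $V_{\mathcal{L},\eff}$.

Over any algebraically closed field of characteristic zero, $X$ and the $L_i$ descend to a countable algebraically closed subfield, which embeds in $\mathbb{C}$. An extension of algebraically closed fields preserves $N^1(X)$ and the intersection numbers. It also preserves $V_{\mathcal{L},\eff}$. Indeed, an effective divisor over the larger field specializes to a numerically equivalent one over the smaller field. Moreover, if $\mathbb{L}$ annihilates an effective divisor, then it annihilates each component $D$, because the classes $\mathbb{L}\cdot[D]$ are represented by effective $1$-cycles. So the numerical statement holds over all these fields.
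\end{rmk}

\section{Applications}\label{sec appl}

We keep the assumption that $\mathcal{L}$ is free and supercritical, and let $S=S_s$ for any $s\in\Gamma^\circ$.

\subsection{The kernel of the restriction map}
The first consequence is an analogue, for mixed complete intersections and $(1,1)$ classes, of the description of the kernel in \cite[Theorem 2]{RS06}.

\begin{cor}\label{restriction}
The kernel of $H^{1,1}(X)\rightarrow H^{1,1}(S)$ equals $V_{\mathcal{L},\eff}$, and it is spanned by the classes of the prime divisors disjoint from $S$.
\end{cor}

\begin{proof}
If $\alpha_{|S}=0$, then pushing forward to $X$ gives $\mathbb{L}\cdot\alpha=0$. By Theorem \ref{precise}, $\ker\mathbb{L}=V_{\mathcal{L},\eff}$ is spanned by classes of prime divisors disjoint from $S$, and these restrict to zero on $S$.
\end{proof}

\subsection{The extremals for the Hodge index inequality}
The second consequence is the form in which Theorem \ref{mainthrm} enters the study of the Alexandrov-Fenchel and Khovanskii-Teissier inequalities in \cite[Section 4]{HX25}.

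\begin{cor}
Let $\alpha,\beta\in H^{1,1}(X)$ with $\mathbb{L}\cdot\beta^2>0$. Then
\begin{equation*}
(\mathbb{L}\cdot\alpha\cdot\beta)^2=(\mathbb{L}\cdot\alpha^2)(\mathbb{L}\cdot\beta^2)
\end{equation*}
if and only if $\alpha-c\beta\in V_{\mathcal{L},\eff}$ for some $c\in\mathbb{R}$.
\end{cor}

\begin{proof}
Assume the equality, and put $c=(\mathbb{L}\cdot\alpha\cdot\beta)/(\mathbb{L}\cdot\beta^2)$ and $\gamma=\alpha-c\beta$. Then $\mathbb{L}\cdot\gamma\cdot\beta=\mathbb{L}\cdot\gamma^2=0$. Lemma \ref{hodge}(1) gives $\gamma_{|S}=0$, so $\gamma\in V_{\mathcal{L},\eff}$ by Corollary \ref{restriction}. Conversely, if $\alpha-c\beta\in V_{\mathcal{L},\eff}$, then both sides equal $c^2(\mathbb{L}\cdot\beta^2)^2$.
\end{proof}

\begin{thebibliography}{OSS80}

\bibitem[Ful98]{Ful98}
William Fulton, \emph{Intersection theory}, second ed., Springer-Verlag, Berlin, 1998.

\bibitem[Har77]{Har77}
Robin Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer-Verlag, New York, 1977.

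\bibitem[Hu26]{Hu26}
Jiajun Hu, \emph{On the kernels of Lefschetz operators}, arXiv:2610.12091 (2026).

\bibitem[HX22]{HX22}
Jiajun Hu and Jian Xiao, \emph{Hard Lefschetz properties, complete intersections and numerical dimensions}, arXiv:2212.13548 (2022).

\bibitem[HX23]{HX23}
Jiajun Hu and Jian Xiao, \emph{Numerical characterization of the hard Lefschetz classes of dimension two, I: supercritical collections under certain rearrangement}, arXiv:2309.05008 (2023).

\bibitem[HX25]{HX25}
Jiajun Hu and Jian Xiao, \emph{Numerical characterization of the hard Lefschetz classes of dimension two, II: supercritical collections of free divisor classes}, arXiv:2505.18729 (2025).

\bibitem[KK16]{KK16}
Kiumars Kaveh and A.~G. Khovanskii, \emph{Complete intersections in spherical varieties}, Selecta Math. (N.S.) \textbf{22} (2016), 2099--2141.

\bibitem[Kod86]{Kod86}
Kunihiko Kodaira, \emph{Complex manifolds and deformation of complex structures}, Grundlehren der Mathematischen Wissenschaften, vol.~283, Springer-Verlag, New York, 1986.

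\bibitem[Laz04]{Laz04}
Robert Lazarsfeld, \emph{Positivity in algebraic geometry. I}, Springer-Verlag, Berlin, 2004.

\bibitem[OSS80]{OSS80}
Christian Okonek, Michael Schneider, and Heinz Spindler, \emph{Vector bundles on complex projective spaces}, Progress in Mathematics, vol.~3, Birkh\"auser, Boston, 1980.

\bibitem[Pan85]{Pan85}
A.~A. Panov, \emph{Some properties of mixed discriminants}, Mat. Sb. (N.S.) \textbf{128(170)} (1985), no.~3, 291--305.

\bibitem[Rad42]{Rad42}
Richard Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford Ser. \textbf{13} (1942), 83--89.

\bibitem[RS06]{RS06}
G.~V. Ravindra and V.~Srinivas, \emph{The Grothendieck-Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.

\bibitem[SvH23]{SvH23}
Yair Shenfeld and Ramon van Handel, \emph{The extremals of the Alexandrov-Fenchel inequality for convex polytopes}, Acta Math. \textbf{231} (2023), no.~1, 89--204.

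\bibitem[Wei54]{Wei54}
Andr\'e Weil, \emph{Sur les crit\`eres d'\'equivalence en g\'eom\'etrie alg\'ebrique}, Math. Ann. \textbf{128} (1954), 95--127.

\end{thebibliography}

\end{document}
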